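\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title{Sharp Rates and Cutoff for Hierarchical Gibbs Samplers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Gibbs sampler for a hierarchy of gamma distributions. For every depth $n$ and all positive parameters, we bound its distance from equilibrium with the best possible geometric rate, and we compare the spectral gap with the first eigenvalue of an explicit tridiagonal matrix. When the suitably balanced shape parameters stay in a compact subset of $(0,\infty)$, the gap has order $n^{-2}$ and there is a cutoff: from logarithmic distance $K$, with $\sqrt n\ll K\ll n\log n$, the chain mixes after $(1+o(1))\log(K/\sqrt n)/\gap$ sweeps. For larger $K$ the mixing time has order $nK$. The proof combines a shift coupling with the construction of approximate eigenfunctions by homogenization.
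\end{abstract}

\noindent\emph{Key words and phrases:} Hierarchical Gibbs Sampler, Spectral Gap, Cutoff, Coupling, Gamma Distribution, Non-gradient System.

\section{Introduction}

Anyone who runs a Markov chain Monte Carlo algorithm must decide when to stop. A geometric bound on the distance to equilibrium answers this question in principle, but its usefulness depends on how close the rate is to the truth and how the bound grows with the dimension. We address both points for the following Bayesian model.

Write $\Gamma(a,u)$ for the gamma law with shape $a$ and inverse scale $u$. Fix $a_1,\dots,a_{n+1},b>0$. An observation $x>0$ has law $\Gamma(a_1,u_1)$, and each unknown $u_i$ has conditional prior $\Gamma(a_{i+1},u_{i+1})$. Put $N=n+1$, $u_0=x$, $u_N=b$ and $A_i=a_i+a_{i+1}$. The posterior $\pi$ of $(u_1,\dots,u_n)$ has density proportional to
\begin{equation}\label{eq:post}
 \prod_{i=1}^n u_i^{A_i-1}\exp\Big(-\sum_{i=1}^N u_{i-1}u_i\Big).
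\end{equation}
Its full conditionals are $\Gamma(A_i,u_{i-1}+u_{i+1})$, so a Gibbs sampler is easy to run.

Jovanovski and Madras \cite{JM} proved geometric bounds for this sampler at depths $3$ and $4$. At depth $4$ they require each of $a_1+a_4$, $a_2+a_5$, $A_2$, $A_3$ and $A_4$ to exceed $1$. Jovanovski's thesis \cite{Jo} treats greater depths under stronger restrictions. The sharp entropy bounds of Ascolani, Lavenant and Zanella \cite{ALZ} need strong log-concavity and smoothness. In logarithmic coordinates \eqref{eq:post} is log-concave, but has neither property.

In those coordinates the model is a one-dimensional interface. The closest sharp result is that of Caputo, Labb\'e and Lacoin \cite{CLL}, who found the gap and proved cutoff for the continuous-time Gibbs sampler of an interface having the \emph{same} convex potential on every edge. Their argument rests on a linear eigenfunction, as in Wilson's method \cite{Wi}. Our potentials alternate in orientation even when all the $a_i$ are equal, and the mean of an updated height is not linear in its neighbours. The sampler is thus a non-gradient system in the sense of Varadhan \cite{Va}.

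\subsection{The problem}

Let $\Pi_1$ resample all odd coordinates and let $\Pi_0$ resample all even ones. One \emph{sweep} of the sampler is $P=\Pi_1\Pi_0$, odd coordinates first, as in \cite{JM}. On $L^2(\pi)$ each $\Pi_p$ is an orthogonal projection. Let $\rho$ be the norm of $\Pi_1\Pi_0$ on centered functions. The even coordinates form a reversible chain with the positive operator $\Pi_1\Pi_0\Pi_1$, whose spectral gap is
\[
 \gap:=1-\rho^2 .
\]

\underline{Notation}: Put $s_i=(-1)^i$, $\mathcal A=\sum_i A_i$ and $A_*=\min_i A_i$, and let $\psi$ be the digamma function. Replacing every $a_i$ by $a_i+s_i\theta$ changes neither $\pi$ nor $P$. By monotonicity there is exactly one $\theta$ such that
\[
 \alpha_i:=a_i+s_i\theta>0\quad(1\le i\le N),\qquad
 \sum_{i=1}^N s_i\psi(\alpha_i)=s_N\log b-\log x .
\]
We call the $\alpha_i$ the \emph{balanced shapes} and set $\sigma_i^2=\psi'(\alpha_i)$. The \emph{heights} of $u$ are
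\[
 h_i=s_i\log u_i-\log x-\sum_{j\le i}s_j\psi(\alpha_j),
\]
so that $h_0=h_N=0$. We identify $u$ with $h$ and write $|h|_\infty=\max_i|h_i|$. Finally, let
\[
 \lambda_*=\min_{\zeta\ne0,\ \zeta_0=\zeta_N=0}\
 \frac{\sum_{i=1}^N(\zeta_i-\zeta_{i-1})^2/\sigma_i^2}{\sum_{i=1}^nA_i\zeta_i^2}.
\]

Our first result places no condition on the parameters.

\begin{thm}\label{thm:rate}
Let $n\ge1$ and $x,b,a_1,\dots,a_{n+1}>0$.
\begin{enumerate}
\item[(a)] There are universal constants $c,C>0$ such that $c\lambda_*\le\gap\le C(1+1/A_*)\lambda_*$.
\item[(b)] Given $u$, choose $K$ with $\pi\{w:\max_i|\log(u_i/w_i)|\le K\}\ge1/2$. For all integers $T\ge\max\{1,2K\}$ and $t\ge0$,
\[
 d_{TV}\big(P^{T+t}(u,\cdot),\pi\big)\le e^{2\mathcal AK^2/T}(1-\gap)^t .
\]
No geometric rate smaller than $1-\gap$ holds for almost every $u$, whatever the prefactor.
\end{enumerate}
\end{thm}

For the second result we let $n\to\infty$. All parameters may vary with $n$, subject to
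\begin{equation}\label{eq:H}
 0<\alpha_-\le\alpha_i\le\alpha_+<\infty\qquad\text{for all $i$ and $n$.}
\end{equation}
This holds, for instance, if $x,b$ are fixed and $(a_i)$ is any fixed periodic sequence. For $0<\epsilon<1$, let $\tmix(K,\epsilon)$ be the least $t$ such that $d_{TV}(P^t(h,\cdot),\pi)\le\epsilon$ whenever $|h|_\infty\le K$.

\begin{thm}\label{thm:cutoff}
Assume \eqref{eq:H} and fix $\epsilon\in(0,1)$. Then $\gap\asymp n^{-2}$, and the following hold for $K=K_n$.
\begin{enumerate}
\item[(a)] If $K/\sqrt n\to\infty$ and $K=o(n\log n)$, then
\[
 \tmix(K,\epsilon)=(1+o(1))\,\frac{\log(K/\sqrt n)}{\gap}.
\]
In particular, $\tmix(n,\epsilon)\sim\log n/(2\gap)$.
\item[(b)] If $\liminf K/(n\log n)>0$, then $\tmix(K,\epsilon)\asymp nK$.
\end{enumerate}
\end{thm}

When the shapes are equal, $n^2\gap$ converges (Corollary \ref{cor:equal}). Bounds on the unbalanced shapes cannot replace \eqref{eq:H}. To see this, take $x=b=1$, let $a_i=1$ at all even indices and at two odd indices about $n/2$ apart, and let $a_i=5$ elsewhere. The two exceptional balanced shapes have order $1/n$, and Theorem \ref{thm:rate} gives $\gap\asymp n^{-3}$.

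We do not know whether the two sides of Theorem \ref{thm:rate}(a) can be made to match as $A_*\to0$, or whether there is a cutoff in Theorem \ref{thm:cutoff}(b). We also give no rate for the $o(1)$ term.

\subsection{Outline of our proof}

Section \ref{sec:coupling} shows that a sweep does not increase sup-norm distances, and that small shifts of the noise make two copies meet. This bounds the $L^2(\pi)$ norm of the law of the chain. Section \ref{sec:gap} compares the gap with the Poincar\'e constant of $\pi$ and proves Theorem \ref{thm:rate}. In Section \ref{sec:aux} we postulate certain local correctors, and deduce that a linear function of the heights decays almost exponentially at equilibrium, outside events of very small probability. The correctors are constructed in Section \ref{sec:construct}. Section \ref{sec:sampling} uses the $L^2$ bound to carry these estimates away from equilibrium and proves Theorem \ref{thm:cutoff}.

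Several of the tools are borrowed. The shift coupling is a form of the method of \cite{ATW,FMTT,AC}. Splitting a transport field into its coordinates, in Section \ref{sec:gap}, is an infinitesimal relative of \cite{ALZ}. The forward and backward martingales come from \cite{LZ}. Section \ref{sec:construct} adapts Varadhan's averaging over boundaries \cite{Va} and the comparison of energies across scales in \cite{AKM,FGW}.

\section{Monotone coupling and shift coupling}\label{sec:coupling}

Edge $i$ joins sites $i-1$ and $i$. Its increment is
\[
 \eta_i=h_i-h_{i-1}=s_i(\log g_i-\psi(\alpha_i)),\qquad g_i=u_{i-1}u_i .
\]
Let $\mu$ be the law under which the $g_i$ are independent $\Gamma(\alpha_i,1)$ variables. Then $\eta_i$ is centered, with variance $\sigma_i^2$ and density $e^{-V_i}$, where $V_i'=s_i(g_i-\alpha_i)$ and $V_i''=g_i$. By \eqref{eq:post}, $\pi$ is $\mu$ conditioned on $\sum_i\eta_i=0$. In particular, its potential $U(h)=\sum_iV_i(\eta_i)$ is convex.

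Resampling site $i$ keeps $g_i/g_{i+1}$ and replaces $S_i=g_i+g_{i+1}$ by a fresh $\Gamma(A_i,1)$ variable. We shall use
\begin{equation}\label{eq:qv}
 q_i=s_i(\log S_i-\psi(A_i)),\qquad v_i=\partial_iU=V_i'-V_{i+1}'=s_i(S_i-A_i).
\end{equation}
Here $q_i$ is $h_i$ minus its mean under resampling, and $\E q_i^2=\psi'(A_i)$, $\E v_i^2=A_i$, $\E q_iv_i=1$.

The update is $u_i\leftarrow\gamma/(u_{i-1}+u_{i+1})$ with $\gamma\sim\Gamma(A_i,1)$. In heights it reads
\[
 h_i\leftarrow F_i(h_{i-1},h_{i+1})+s_i\log\gamma ,
\]
where $F_i$ is increasing and commutes with adding a constant to both arguments. Thus two copies driven by the same $\gamma$'s preserve their coordinatewise order, and their sup-norm distance never increases. This is the uniform coupling of \cite{JM}. We use it for all copies unless we say otherwise.

\begin{lem}\label{lem:shift}
Let $|h-h'|_\infty\le K$ and $T\ge\max\{1,2K\}$. For bounded $F$,
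\[
 (P^TF(h))^2\le e^{3\mathcal AK^2/T}P^TF^2(h'),\qquad
 |P^TF(h)-P^TF(h')|\le\big(e^{3\mathcal AK^2/T}-1\big)^{1/2}\sup|F| .
\]
\end{lem}

\begin{proof}
If $p$ is the density of the logarithm of a $\Gamma(A,1)$ variable and $|d|\le1/2$, then $p(y-d)^2/p(y)$ is a translate of $p$ multiplied by
\begin{equation}\label{eq:chi}
 \big(1-(e^d-1)^2\big)^{-A}\le e^{3Ad^2}.
\end{equation}
Run $X$ from $h'$. Run a second process from $h$ with the same noise, but after each update move its new height towards that of $X$ by $K/T$, or less if they meet. After $m$ half-sweeps the newly updated heights differ by at most $(K-mK/T)_+$. So the processes agree after $T$ sweeps.

The shifts are determined by the past. Let $D$ be the likelihood ratio that gives the shifted noise its original law. Then $P^TF(h)=\E[DF(X^T)]$ and $\E D=1$, while \eqref{eq:chi} gives $\E D^2\le e^{3\mathcal AK^2/T}$. Both claims follow by Cauchy--Schwarz.
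\end{proof}

Integrating the first inequality over $h'$ gives, with $K$ and $T$ as in Theorem \ref{thm:rate}(b),
\begin{equation}\label{eq:warm0}
 \Big\|\frac{dP^T(h,\cdot)}{d\pi}\Big\|^2\le2e^{3\mathcal AK^2/T}.
\end{equation}
Throughout, $\|\cdot\|$ denotes an $L^2$ norm.

\section{The spectral gap}\label{sec:gap}

Set $Q_p=I-\Pi_p$ and $L=Q_0+Q_1$. A \emph{field} is a pair $Y=(Y_0,Y_1)$ with $\Pi_pY_p=0$. We write
\[
 \|Y\|^2=\|Y_0\|^2+\|Y_1\|^2,\qquad\dv Y=Y_0+Y_1,\qquad\nabla f=(Q_0f,Q_1f).
\]
Then $\langle\nabla f,Y\rangle=\E[f\dv Y]$ and $\dv\nabla=L$. A function with mean zero under resampling site $i$, such as $q_i$ or $v_i$, is regarded as a field supported on the parity of $i$. Two orthogonal projections, not both zero, satisfy $\|\Pi+\Pi'\|=1+\|\Pi\Pi'\|$. Hence
\begin{equation}\label{eq:kappa}
 \kappa:=\inf_f\frac{\|\nabla f\|^2}{\Var_\pi f}=1-\rho,\qquad\gap=\kappa(2-\kappa).
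\end{equation}

We need the following facts about log-concave laws, all with universal constants.
\begin{enumerate}
\item[(L1)] A centered density $p$ on $\mathbb R$ with variance $\sigma^2$ satisfies $c/\sigma\le p(0)\le\max p\le1/\sigma$. An isotropic density on $\mathbb R^2$ is at least $c$ on the ball of radius $c$, and at most $Ce^{-c|y|}$ everywhere. See \cite[Section 5]{LV}.
\item[(L2)] The Poincar\'e constant is at most $C$ times the trace of the covariance matrix \cite{Bo}.
\item[(L3)] The Poincar\'e constant is at most $C$ times the operator norm of the covariance matrix. This is the Kannan--Lov\'asz--Simonovits conjecture, recently proved in \cite[Theorem 1.1]{BKL}; see also \cite{BK}.
\end{enumerate}
Only the lower bound in Theorem \ref{thm:rate}(a) needs (L3). Positivity of the gap and all of Theorem \ref{thm:cutoff} use (L2) instead.

\begin{lem}\label{lem:cov}
Up to universal factors, every linear function of $h$ has the same variance under $\pi$ as under the Gaussian law with density proportional to $\exp(-\frac12\sum_i(h_i-h_{i-1})^2/\sigma_i^2)$.
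\end{lem}

\begin{proof}
Write the function as a linear form $f$ in the increments, and subtract a multiple of $\Sigma=\sum_i\eta_i$ to make it uncorrelated with $\Sigma$ under $\mu$. Its Gaussian variance is then $\Var_\mu f$. Apply (L1) to the standardized pair $(f,\Sigma)$ and condition on $\Sigma=0$.
\end{proof}

\begin{lem}\label{lem:bochner}
Let $C_P$ be the least constant such that $\Var_\pi f\le C_P\sum_i\E_\pi(\partial_if)^2/A_i$ for all $f$. Then $\kappa\ge1/(4C_P)$.
\end{lem}

\begin{proof}
For $F\in C_c^\infty$ put
\[
 \delta_i=\partial_iF/A_i,\qquad W_i=\delta_i\partial_iU-\partial_i\delta_i,\qquad f=\sum_iW_i .
\]
Such $f$ are dense among centered functions in $L^2(\pi)$ \cite[Lemma 3]{CFM}. Each $W_i$ has mean zero under resampling site $i$, so together they form a field $W$ with $\dv W=f$. Integration by parts gives
\[
 \E W_iW_j=\E\frac{(\partial_{ij}F)^2}{A_iA_j}+\E[\delta_i\delta_j\partial_{ij}U].
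\]
Since $U$ is convex, the first terms sum to at most $\|f\|^2$. For distinct sites of equal parity $\partial_{ij}U=0$, while $\partial_{ii}U=S_i$. Therefore $\|W\|^2\le\|f\|^2+\sum_i\E S_i\delta_i^2$. Another integration by parts gives
\[
 \E S_i\delta_i^2=A_i\E\delta_i^2+2s_i\E\delta_i\partial_i\delta_i\le2A_i\E\delta_i^2+\E(\partial_i\delta_i)^2/A_i .
\]
Also $\sum_iA_i\E\delta_i^2=\E fF\le C_P\|f\|^2$. Hence $\|W\|^2\le(1+1/A_*+2C_P)\|f\|^2$.

Testing with $h_i$ shows that $C_P\ge A_i\psi'(A_i)\ge\max\{1,1/A_i\}$, so $\|W\|^2\le4C_P\|f\|^2$. For every $G$ we obtain $\E Gf=\langle\nabla G,W\rangle\le2\sqrt{C_P}\,\|\nabla G\|\,\|f\|$. Now take the supremum over $f$ of norm one.
\end{proof}

Under \eqref{eq:H}, Lemmas \ref{lem:cov} and \ref{lem:bochner} and (L2) give
\begin{equation}\label{eq:n2}
 \kappa\ge c/n^2,
\end{equation}
with $c$ depending only on $\alpha_\pm$.

\begin{lem}\label{lem:optimal}
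Suppose there are probability measures $\nu_t$ and an almost everywhere finite function $G$ such that $d_{TV}(P^t(h,\cdot),\nu_t)\le G(h)r^t$ along a sequence $t\to\infty$. Then $1-\gap\le r$.
\end{lem}

\begin{proof}
We may take $G$ to depend only on the even coordinates. If $f$ is a bounded centered function of these coordinates, supported where $G$ is bounded, then $\langle f,P^tf\rangle=O(r^t)$. Such $f$ are dense, so the spectral theorem for the even chain gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
By Lemma \ref{lem:cov}, the covariance matrix of $(\sqrt{A_i}h_i)_i$ has norm comparable to $1/\lambda_*$. Lemma \ref{lem:bochner} and (L3) give the lower bound in (a). For the upper bound, test \eqref{eq:kappa} with linear functions, using
\[
 \Big\|\nabla\sum_i\xi_ih_i\Big\|^2=\sum_i\xi_i^2\psi'(A_i)\le(1+1/A_*)\sum_i\xi_i^2/A_i .
\]
The density in \eqref{eq:warm0} is fixed by $\Pi_0$, so each further sweep multiplies its $L^2$ distance from $1$ by at most $\rho^2$. This proves the bound in (b). Its optimality is Lemma \ref{lem:optimal}.
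\end{proof}

\section{Auxiliary functions with drift conditions}\label{sec:aux}

From now on \eqref{eq:H} holds and $n$ is large. Constants $c,C$ depend only on $\alpha_\pm$, and other dependence is shown by a subscript.

Put $w_\beta(h)=\exp(\beta|h|_\infty/\sqrt n)$. Given $\delta<1/4$, divide $\{0,\dots,N\}$ into intervals with lengths between $\delta N$ and $2\delta N$. Let $\bar h$ be zero on the first and last intervals, and equal to the average of $h$ on each of the others.

\begin{lem}\label{lem:eq}
\begin{enumerate}
\item[(a)] For any set of at most $3N/4$ edges, the law of its increments under $\pi$ is at most $C$ times their law under $\mu$.
\item[(b)] $\E_\pi w_\beta\le Ce^{C\beta^2}$ for $1\le\beta\le c\sqrt n$.
\item[(c)] $\E_\pi|h-\bar h|_\infty^2\le C\sqrt\delta\,n$, and $\pi\{|h-\bar h|_\infty\ge Cy\sqrt{\delta n}\}\le C\delta^{-1}e^{-y^2}$ for $1\le y\le c\sqrt{\delta n}$.
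\end{enumerate}
\end{lem}

\begin{proof}
The density in (a) is a value of the density of the sum of the other increments, divided by the density of the full sum at $0$. Apply (L1). Parts (b) and (c) follow from (a) and Doob's inequalities for sums of independent increments, using fourth and exponential moments on each half of the path or on each interval.
\end{proof}

\begin{lem}\label{lem:lyap}
There is a constant integer $L_0$ such that, with $T=L_0n^2$,
\begin{align}
 \|dP^T(h,\cdot)/d\pi\|&\le Ce^{Ck^2}&&(|h|_\infty\le k\sqrt n,\ 1\le k\le n),\label{eq:warm}\\
 P^Tw_\beta&\le Ce^{-\beta^2}w_\beta+Ce^{C\beta^2}&&(1\le\beta\le c\sqrt n).\label{eq:lyap}
\end{align}
\end{lem}

\begin{proof}
By \eqref{eq:warm0} and Lemma \ref{lem:eq}(b), the norm in \eqref{eq:warm} is at most $Ce^{C_0k^2/L_0}$, and $\|w_\beta\|\le Ce^{C_0\beta^2}$. For general $h$, truncate its heights to $[-k\sqrt n,k\sqrt n]$ and couple the two chains. Their distance is at most $(|h|_\infty-k\sqrt n)_+$, so
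\[
 P^Tw_\beta(h)\le C\big(1+e^{-\beta k}w_\beta(h)\big)e^{C_0k^2/L_0+C_0\beta^2}.
\]
Take $k=(C_0+2)\beta$ and $L_0\ge C_0(C_0+2)^2$.
\end{proof}

We keep this value of $T$. Next, for even $\ell$, divide the edges into consecutive \emph{blocks} $B$ of length $\ell$, leaving fewer than $\ell$ edges over. Let $\Pi_{B,p}$ resample the sites of parity $p$ interior to $B$, and put $Q_{B,p}=I-\Pi_{B,p}$. Let $q_B$ and $v_B$ be the sums of the fields $q_i$ and $v_i$ over these interior sites. Finally, set $\Psi_i=\sigma_i^2V_i'-\eta_i$, which under $\mu$ is orthogonal to $1$ and $\eta_i$.

The following statement is proved in Section \ref{sec:construct}.

\begin{prop}\label{prop:corr}
Every sequence of models satisfying \eqref{eq:H}, with $n\to\infty$, has a subsequence with the following property. For each $\eps>0$ there is an even $\ell\ge1/\eps$ such that, for large $n$, each block has a number $c_B\in[c,C]$ and Borel functions $\chi_B,z_B,f_{B,0},f_{B,1}$ of its increments, bounded by $C_\eps$, for which:
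\begin{enumerate}
\item[(i)] $\chi_B$ does not depend on the first or last increment of $B$;
\item[(ii)] $\Pi_{B,0}z_B=\Pi_{B,1}z_B=0$ everywhere;
\item[(iii)] with norms in $L^2(\mu)$, the sum over $B$ of
\begin{equation}\label{eq:defect}
 \big\|q_B+\nabla\chi_B-c_Bv_B-(z_B,-z_B)\big\|^2+\Big\|\sum_{i\in B}\Psi_i-\sum_pQ_{B,p}f_{B,p}\Big\|^2
\end{equation}
is at most $\eps n$.
\end{enumerate}
\end{prop}

To prove Theorem \ref{thm:cutoff} it suffices to work along such a subsequence. Given $\eps$, put $c_i=c_B$ at sites interior to $B$, and $c_i=1$ at all other sites. Let $\lambda$ be the principal eigenvalue and $\zeta>0$ the eigenvector of
\begin{equation}\label{eq:eigen}
 \omega_i-\omega_{i+1}=\lambda\xi_i,\qquad\omega_i=\frac{\zeta_i-\zeta_{i-1}}{\sigma_i^2},\qquad\xi_i=\frac{\zeta_i}{c_i},\qquad\zeta_0=\zeta_N=0,
\end{equation}
normalized by $\max_i\zeta_i=1$. The Rayleigh quotient gives $\lambda\asymp n^{-2}$. The sequence $\omega$ decreases and changes sign, so
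\[
 |\omega_i-\omega_{i+1}|\le C/n^2,\qquad|\omega_i|\le C/n,\qquad c\min\{i,N-i\}/N\le\xi_i\le C .
\]
Define
\[
 \Phi(h)=\sum_i\xi_ih_i,\qquad\phi=n^{-3/2}\Phi,\qquad r=(1-\lambda)^{2T}.
\]
Then $r_0\le r\le1-r_0$ for a constant $r_0>0$, and
\begin{equation}\label{eq:bar}
 |\bar h|_\infty/\sqrt n\le C_\delta\,\phi(|h|).
\end{equation}
None of these constants depends on $\eps$. The main consequence of Proposition \ref{prop:corr} is the following drift estimate for the chain $X^t$.

\begin{lem}\label{lem:drift}
For small $\eps$ and large $n$ we have $\gap\le2\lambda(1+C\sqrt\eps)$. Moreover,
\[
 \phi(X^T)-r\phi(X^0)=M+\Xi,
\]
where $M$ and $\Xi$ are functions of the path with the following properties. From every starting point, $\E M=0$ and $\E M^2\le C_\eps$. For the stationary chain,
\begin{equation}\label{eq:Xi}
 \E_\pi\Xi^2\le C\eps,\qquad\PP_\pi\{|\Xi|\ge C\sqrt\eps\,y\}\le Ce^{-y^2}\quad(1\le y\le c_\eps\sqrt n).
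\end{equation}
\end{lem}

\subsection{Proof of the drift estimate}

We use two standard bounds. A sum of $m$ independent centered variables of subexponential norm at most $R$ has subexponential norm at most $CR\sqrt m$. A centered variable $Z$ of subexponential norm at most $R$ satisfies
\begin{equation}\label{eq:mgf}
 \log\E e^{\beta Z}\le\beta^2\E Z^2+C|\beta|^3R^3\qquad(|\beta|R\le c).
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:drift}]
\emph{Step 1: an approximate eigenfunction.} Let $\xi_B,\omega_B$ be the values of $\xi,\omega$ at the first interior site of $B$. Put
\begin{align*}
 \tilde\Phi&=\Phi+\sum_B\xi_B\chi_B,\\
 Y&=\nabla\tilde\Phi-\sum_i\zeta_iv_i-\sum_B\xi_B(z_B,-z_B)+\sum_B\omega_B(Q_{B,0}f_{B,0},Q_{B,1}f_{B,1}),\\
 \mathcal R&=\sum_i\omega_i\Psi_i-\sum_B\omega_B\sum_pQ_{B,p}f_{B,p}.
\end{align*}
Summing by parts twice and using \eqref{eq:eigen}, we get
\[
 \sum_i\zeta_iv_i=\sum_i\omega_i\sigma_i^2V_i'=\lambda\Phi+\sum_i\omega_i\Psi_i .
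\]
Consequently,
\begin{equation}\label{eq:approx}
 L\tilde\Phi=\lambda\Phi+\dv Y+\mathcal R,\qquad|\tilde\Phi-\Phi|\le C_\eps n .
\end{equation}

\emph{Step 2: the size of the errors.} The field $Y$ is a sum of block fields $Y_B$ and of the fields $\xi_iq_i-\zeta_iv_i$ at the other sites, of which there are at most $2\eps n$. Within a block, $\xi_i-\xi_B=O(\ell/n)$. So \eqref{eq:defect} gives $\sum_B\|Y_B\|^2\le C\eps n$ under $\mu$.

When the interior sites of parity $p$ are resampled, the $Y_{B,p}$ are independent and centered, with subexponential norms at most $C_\eps$. The same holds for the remaining terms when their sites are resampled. These bounds hold from every configuration, because each term is a bounded function plus a combination of the variables \eqref{eq:qv}. Thus, under $\Pi_p(h,\cdot)$, the subexponential norm of $Y_p$ is at most $C_\eps\sqrt n$, as is that of $Q_p\tilde\Phi$. In addition,
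\[
 \Pi_pY_p^2\le2\sum_B\Pi_pY_{B,p}^2+C\eps n .
\]
Each summand is bounded by $C_\eps$ and depends only on $B$ and the two adjacent edges. Split the blocks into the left and right halves, and then into alternate blocks. Lemma \ref{lem:eq}(a) and Hoeffding's inequality give
\begin{equation}\label{eq:qvar}
 \E_\pi Y_p^2\le C\eps n,\qquad\pi\{\Pi_pY_p^2>C\eps n\}\le Ce^{-c_\eps n}.
\end{equation}

Under $\mu$, the variable $n\mathcal R$ is a sum of independent centered terms with subexponential norms at most $C_\eps$. Their total variance is at most $C\eps n$, by \eqref{eq:defect} and $\omega_i-\omega_B=O(\ell/n^2)$. Splitting into halves and using \eqref{eq:mgf}, we find
\begin{equation}\label{eq:rem}
 \E_\pi(n\mathcal R)^2\le C\eps n,\qquad\E_\pi e^{\beta n|\mathcal R|}\le Ce^{C\beta^2\eps n}\quad(0\le\beta\le c_\eps).
\end{equation}

\emph{Step 3: the upper bound on the gap.} Lemma \ref{lem:cov} and \eqref{eq:eigen} give $\Var_\pi\Phi\asymp\lambda^{-1}\sum_i\xi_i\zeta_i\asymp n^3$. Multiply \eqref{eq:approx} by $\tilde\Phi-\E_\pi\tilde\Phi$ and integrate:
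\[
 \|\nabla\tilde\Phi\|^2\le(1+o(1))\lambda\Var_\pi\tilde\Phi+C\sqrt{\eps n}\,\|\nabla\tilde\Phi\|+C\sqrt\eps\,n .
\]
Since $\lambda\Var_\pi\tilde\Phi\asymp n$, this gives $\kappa\le\lambda(1+C\sqrt\eps)$. Now use \eqref{eq:kappa}.

\emph{Step 4: the martingales.} Write $X^{(m)}$ for the state after $m$ half-sweeps, and read the subscripts of $Q$ and $Y$ modulo $2$. Half-sweep $m+1$ does not change $\Pi_{m+1}\tilde\Phi$. Hence \eqref{eq:approx} gives
\begin{align*}
 \tilde\Phi(X^{(m+1)})-(1-\lambda)\tilde\Phi(X^{(m)})
 ={}&Q_{m+1}\tilde\Phi(X^{(m+1)})+(Q_m\tilde\Phi-Y_m)(X^{(m)})\\
 &-Y_{m+1}(X^{(m)})-\mathcal R(X^{(m)})+\lambda(\tilde\Phi-\Phi)(X^{(m)}).
\end{align*}
Sum over $0\le m<2T$ with weights $(1-\lambda)^{2T-1-m}$, and divide by $n^{3/2}$. The terms on the right of the first line are martingale differences with conditional variance at most $C_\eps n$, except for $(Q_0\tilde\Phi-Y_0)(X^{(0)})$. They make up $M$. Everything else goes into $\Xi$.

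Before division by $n^{3/2}$, the terms involving $\tilde\Phi-\Phi$ total at most $C_\eps n$, and the exceptional term has subexponential norm at most $C_\eps\sqrt n$ under $\pi$. Both are negligible in \eqref{eq:Xi}. By Jensen's inequality, \eqref{eq:rem} also holds for the time average of $|\mathcal R(X^{(m)})|$. Markov's inequality with $\beta=y/\sqrt{\eps n}$ then bounds its contribution as required.

It remains to bound the weighted sum $\mathcal M$ of the $Y_{m+1}(X^{(m)})$. At stationarity, the law of $X^{(m)}$ given the future is $\Pi_{m+1}(X^{(m+1)},\cdot)$. So $\mathcal M$ is a backward martingale, and $\E_\pi\mathcal M^2\le C\eps n^3$. For $|\beta|\le1/n$, \eqref{eq:mgf} gives
\[
 \log\Pi_pe^{\beta Y_p}\le\beta^2(\Pi_pY_p^2+\eps n).
\]
The associated exponential supermartingale and \eqref{eq:qvar} yield
\[
 \PP_\pi\{|\mathcal M|\ge t\}\le2e^{-\beta t+C\beta^2\eps n^3}+Cn^2e^{-c_\eps n}.
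\]
Take $\beta=y/\sqrt{\eps n^3}$ and $t=(C+1)y\sqrt{\eps n^3}$. This proves \eqref{eq:Xi}.
\end{proof}

\section{Construction of the correctors}\label{sec:construct}

We work on one block, with edges $1,\dots,\ell$ and shapes $\alpha\in[\alpha_-,\alpha_+]^\ell$, where $\ell\ge4$ is even. All norms refer to $\mu$, all resampling is at interior sites, and we omit the subscript $B$. Put $h_i=\eta_1+\dots+\eta_i$ and $\Sigma=h_\ell$. Let $\mathcal Z$ be the space of fields with zero divergence, which have the form $(z,-z)$.

Our first lemma writes a local function as a divergence plus a small remainder.

\begin{lem}\label{lem:push}
Let $I$ be an interval of $m$ edges, and let $\bar V$ be the average of $V_i'$ over the next $D$ edges. Suppose that $\Psi$ is a square integrable function of the increments in $I$, orthogonal to $1$ and to $\sum_{i\in I}\eta_i$. Then
\[
 \Psi=\dv Y+\delta\bar V,\qquad\|\delta\|\le C_m\|\Psi\|,\qquad\|Y\|^2\le C_mD\|\Psi\|^2,
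\]
where $\delta$ is a centered function of the increments in $I$, and $Y$ depends only on these $m+D$ edges.
\end{lem}

\begin{proof}
Write $\Psi=\sum_{i\in I}\Psi^i$ as a sum of martingale differences, revealing the increments from left to right. Set
\[
 \delta^i=e^{V_i(\eta_i)}\int_{\eta_i}^\infty\Psi^ie^{-V_i},
\]
integrating in the $i$th increment. Then $\E\Psi^iF=\E[\delta^i\,\partial F/\partial\eta_i]$ for smooth $F$. The one-dimensional Poincar\'e inequality gives $\|\delta^i\|\le C\|\Psi^i\|$. For $j>i$,
\[
 \Psi^i-\delta^iV_j'=(\Psi^i-\delta^iV_{i+1}')+\sum_{i<l<j}\delta^iv_l .
\]
The bracket is orthogonal to every function unchanged by resampling site $i$, by integration by parts. Each $\delta^iv_l$ has mean zero under resampling site $l$, and these terms are orthogonal within each parity. So the right side is the divergence of a field of squared norm at most $C(m+D)\|\Psi^i\|^2$.

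Average over the $D$ values of $j$ and sum over $i$. The function $\delta=\sum_i\delta^i$ has mean $\sum_i\E\Psi\eta_i=0$.
\end{proof}

Apply the lemma to each $\Psi_i$ with $i\le\ell-D$, where $D=\lfloor\sqrt\ell\rfloor$. The remainders are orthogonal, because the leftmost factor of each is centered. Their total squared norm is at most $C\ell/D$, and the last $D$ of the $\Psi_i$ contribute at most $CD$. Approximating by bounded functions, we obtain
\begin{equation}\label{eq:BG}
 \inf_{f_0,f_1\text{ bounded}}\Big\|\sum_i\Psi_i-Q_0f_0-Q_1f_1\Big\|^2\le C\sqrt\ell .
\end{equation}

For the other term of \eqref{eq:defect}, let $W$ be the projection of $q=\nabla\sum_{i<\ell}h_i$ onto the orthogonal complement of all $\nabla\chi$ with $\chi\in L^2(\eta_2,\dots,\eta_{\ell-1})$. Define
\begin{equation}\label{eq:energy}
 \mathcal E(\alpha)=\|W\|^2=\inf_\chi\|q+\nabla\chi\|^2,\qquad\hat c=\frac{\mathcal E(\alpha)}{\ell-1},\qquad Z=W-\hat c\,v .
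\end{equation}
Since $\dv v=V_1'-V_\ell'$ is orthogonal to every such $\chi$, we have $\langle W,v\rangle=\langle q,v\rangle=\ell-1$. Therefore
\begin{equation}\label{eq:cbounds}
 c\le\frac{\ell-1}{\|v\|^2}\le\hat c\le\frac{\|q\|^2}{\ell-1}\le C,\qquad\E[\dv Z\mid\eta_2,\dots,\eta_{\ell-1}]=0 .
\end{equation}
Taking $\chi=\eta_i$, whose gradient is $q_i-q_{i-1}$, shows that $\langle W,q_i\rangle$ does not depend on $i$. These numbers sum to $\|W\|^2$, so each equals $\hat c$. Hence $\langle Z,q_i\rangle=0$. Every edge touches one odd interior site $i$, and $Q_1$ maps its increment to $\pm q_i$. It follows that
\begin{equation}\label{eq:flux}
 \E Z_1\eta_i=0\qquad(1\le i\le\ell).
\end{equation}

Now let $m\ge4$ be an even divisor of $\ell$, and divide the block into sub-blocks $I$ of length $m$. Let $W^{(m)}$ be the sum of their minimizing fields and of the $q_i$ at the sites between them. This is an orthogonal sum, and it is a limit of competitors in \eqref{eq:energy}. Thus
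\begin{equation}\label{eq:d}
 d(\alpha)^2:=\|W^{(m)}-W\|^2=\sum_I\mathcal E(\alpha_I)-\mathcal E(\alpha)+O(\ell/m).
\end{equation}
The key point is that $Z$ is close to $\mathcal Z$ whenever $d$ is small.

\begin{lem}\label{lem:key}
Fix $m$ and $0<\tau<1/8$. For all large multiples $\ell$ of $m$, uniformly in $\alpha$,
\[
 \ell^{-1}\operatorname{dist}(Z,\mathcal Z)^2\le C\Big(\sqrt\tau+\frac{d(\alpha)}{\tau\sqrt\ell}+\frac{C_m}{\tau\ell^{1/4}}\Big).
\]
\end{lem}

\begin{proof}
\emph{Cutting off the boundary.} Let $E_k$ be conditional expectation given $\eta_{k+1},\dots,\eta_{\ell-k}$. It commutes with $\Pi_1$ for even $k$, and with $\Pi_0$ for odd $k$. Let $Z'$ be the average of the fields $(E_{k+1}Z_0,E_kZ_1)$ over the $G\asymp\tau\ell$ even integers $k\in[\tau\ell,2\tau\ell]$. These conditional expectations contract $W$ and remove at most $C\tau\ell$ terms of $v$. So
\begin{equation}\label{eq:Zprime}
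 \|\hat c\,v+Z'\|\le\|W\|+C\sqrt{\tau\ell}.
\end{equation}
By \eqref{eq:cbounds}, $E_{k+1}Z_0=-E_{k+1}Z_1$. Hence
\[
 \dv Z'=G^{-1}\mathcal PZ_1,\qquad\mathcal P=\sum_k(E_k-E_{k+1}),
\]
and $\mathcal P$ is an orthogonal projection.

\emph{Reducing the divergence.} Let $Z_I$ be the conditional expectation of $Z_1$ given the increments in the sub-block $I$. Then $\sum_IZ_I$ is the best approximation of $Z_1$ by a sum of functions of single sub-blocks. The sites between sub-blocks are even, so $W_1^{(m)}-\hat c\,v_1$ is such a sum, where $v_1$ here denotes the odd component of $v$. Thus $\|Z_1-\sum_IZ_I\|\le d$.

Each $\mathcal PZ_I$ is a centered function of the increments in $I$. It is orthogonal to each increment, by \eqref{eq:flux} and $\mathcal P\eta_i\in\{0,\eta_i\}$. It vanishes if $I$ lies within $\tau\ell$ of an end of the block. So Lemma \ref{lem:push} applies with $D=\lfloor\sqrt\ell\rfloor$. The remainders for different $I$ are orthogonal, and each resulting field overlaps at most $CD$ others. Since $\sum_I\|Z_I\|^2\le C\ell$, we get
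\[
 \dv Z'=\dv Y+F,\qquad\|Y\|\le\frac{C_mD\sqrt\ell}{G}\le\frac{C_m}\tau,\qquad\|F\|\le\frac{d+C_m\ell^{1/4}}G .
\]

\emph{Removing the divergence.} Being a divergence, $F$ has mean zero given $\Sigma$. Let $\mathcal G=\{|\Sigma|\le c\ell\}$, with $c$ small. Conditionally on any value of $\Sigma$ in $\mathcal G$, the block is a model of depth $\ell-1$ whose balanced shapes lie in $[\alpha_-/2,2\alpha_+]$. By \eqref{eq:n2}, the field $Y'=\nabla L^{-1}(F\mathbf 1_{\mathcal G})$ has divergence $F\mathbf 1_{\mathcal G}$ and satisfies $\|Y'\|\le C\ell\|F\|$. Resampling preserves $\Sigma$, so
\[
 Z''=\mathbf 1_{\mathcal G}(Z'-Y)-Y'\in\mathcal Z .
\]
Put $W'=\hat c\,v+Z''$. Each $S_i$ is independent of $\Sigma$, so $\|\mathbf 1_{\mathcal G^c}v\|^2\le C\ell\mu(\mathcal G^c)\le C$. Together with \eqref{eq:Zprime}, this gives
\[
 \|W'\|\le\|W\|+C\sqrt{\tau\ell}+C(d+C_m\ell^{1/4})/\tau .
\]
Finally, $W$ is a limit of gradients and hence orthogonal to $\mathcal Z$. Thus $\langle W,W'\rangle=\hat c(\ell-1)=\|W\|^2$, and
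\[
 \|Z-Z''\|^2=\|W-W'\|^2=\|W'\|^2-\|W\|^2 .
\]
The lemma follows from this and the trivial bound $\operatorname{dist}(Z,\mathcal Z)^2\le C\ell$.
\end{proof}

We must also make $z$ bounded without losing the exact identities $\Pi_pz=0$. Write $h_{\rm odd}$ and $h_{\rm even}$ for the interior heights of each parity, and $p_\alpha$ for the density of $\mu$. Consider
\begin{equation}\label{eq:z}
 z=F_1(h_{\rm odd})F_0(h_{\rm even})F_2(\Sigma)/p_\alpha,
\end{equation}
where the $F_j$ are bounded and compactly supported, and $F_0,F_1$ have Lebesgue integral zero. Such $z$ are bounded and satisfy $\Pi_0z=\Pi_1z=0$ everywhere.

\begin{lem}\label{lem:dense}
The functions \eqref{eq:z} span a dense subspace of $\ker\Pi_0\cap\ker\Pi_1$.
\end{lem}

\begin{proof}
If $f\in L^2(\mu)$ is orthogonal to all of them, then $f=f'(h_{\rm odd},\Sigma)-f''(h_{\rm even},\Sigma)$ almost everywhere, with $f',f''$ locally integrable. Truncate both $f'$ and $f''$ to $[-R,R]$. Their difference is orthogonal to $\ker\Pi_0\cap\ker\Pi_1$ and is bounded in absolute value by $|f|$. It converges to $f$ in $L^2$ as $R\to\infty$.
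\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:corr}]
Pass to a subsequence such that, for each power of two $\ell$, the empirical distribution of the shape vectors of the blocks converges weakly to a law $\mathcal Q_\ell$ on $[\alpha_-,\alpha_+]^\ell$. Averaging the sub-block marginals of $\mathcal Q_\ell$ gives $\mathcal Q_m$.

Put $e_\ell=\ell^{-1}\int\mathcal E\,d\mathcal Q_\ell$. By \eqref{eq:d},
\[
 0\le\ell^{-1}\int d^2\,d\mathcal Q_\ell\le e_m-e_\ell+C/m\qquad(m\le\ell).
\]
Hence the bounded sequence $e_\ell$ converges. Let $\Delta(\alpha)$ be the infimum of \eqref{eq:defect} over $c_B\in[c,C]$, bounded $\chi,f_0,f_1$, and linear combinations of the functions \eqref{eq:z}. Combine \eqref{eq:BG} with Lemmas \ref{lem:key} and \ref{lem:dense}. Letting $\ell\to\infty$, then $m\to\infty$, then $\tau\to0$, we get $\ell^{-1}\int\Delta\,d\mathcal Q_\ell\to0$. Fix $\ell\ge1/\eps$ for which this quantity is below $\eps/3$.

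Regard $\chi,f_0,f_1$ and the numerator of $z$ as functions of the uncentered variables $\log g_i$. Changing $\alpha$ only translates the heights, so one such choice is admissible for every $\alpha$. For a fixed choice, \eqref{eq:defect} is continuous in $\alpha$, and $z$ is bounded uniformly in $\alpha$.

An infimum of continuous functions on a compact metric space equals the infimum of a countable subfamily. By dominated convergence, there are therefore finitely many choices whose minimum has $\mathcal Q_\ell$-integral below $\eps\ell/2$. This minimum is continuous, so weak convergence applies to it. Assigning to each block the best of these finitely many choices proves the proposition.
\end{proof}

\section{Sampling from equilibrium}\label{sec:sampling}

Fix a small $\tau>0$ and put $r_\pm=r\pm\tau$. We shall choose $\eps$ small in terms of $\tau$. First we identify $\lambda$.

\begin{lem}\label{lem:lambda}
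If $\eps$ is small enough and $n$ is large, then $\gap=2\lambda(1+O(\tau))$.
\end{lem}

\begin{proof}
Lemma \ref{lem:drift} gives the upper bound. For the lower bound, fix $h\ge h'$ and let $\nu_j=P^{jT}(h,\cdot)-P^{jT}(h',\cdot)$. By \eqref{eq:lyap} we can fix $\beta\ge1$ so that $w=w_\beta$ satisfies $P^Tw\le(r_0^3/4)w+C$. Put $b_j=|\nu_j|(w)$ and $D_j=\nu_j(\phi)\ge0$. Then
\begin{equation}\label{eq:b1}
 b_{j+1}\le(r_0^3/4)b_j+C|\nu_j|(1).
\end{equation}

If $|F|\le1$, Lemma \ref{lem:shift} shows that $G=P^TF$ is $C/\sqrt n$-Lipschitz in the sup norm. Write $\bar G(h)=G(\bar h)$. The monotone coupling and \eqref{eq:bar} give $|\nu_j(\bar G)|\le C_\delta D_j$.

For any $\delta'>0$, we also have $P^T|G-\bar G|\le\delta'w$ once $\delta$ is small. Indeed, where $w\ge2/\delta'$ this is trivial, and elsewhere it follows from \eqref{eq:warm} and Lemma \ref{lem:eq}(c). Therefore $|\nu_{j+1}|(1)\le\delta'b_{j-1}+C_{\delta'}D_j$. Taking $\delta'$ to be a small constant and using \eqref{eq:b1}, we get
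\begin{equation}\label{eq:b2}
 b_{j+2}\le(r_0^3/4)(b_{j+1}+b_{j-1})+C'D_j,
\end{equation}
where $C'$ does not depend on $\eps$.

Next, for any $\eps'>0$ we have $|P^T(P^T\phi-r\phi)|\le\eps'w$ once $\eps$ is small. Coupling with a stationary chain bounds the left side by $C(1+|h|_\infty/\sqrt n)$, which suffices when $|h|_\infty\ge k_0\sqrt n$ for a large $k_0=k_0(\eps')$. For the other $h$, Lemma \ref{lem:drift} and \eqref{eq:warm} bound it by $Ce^{Ck_0^2}\sqrt\eps$. Hence
\begin{equation}\label{eq:b3}
 D_{j+1}\le rD_j+\eps'b_{j-1}.
\end{equation}

Take $C''=2C'/r_0^2$ and $\eps'=\tau r_0/C''$. Induction in \eqref{eq:b2} and \eqref{eq:b3} gives $D_j\le G_0r_+^j$ and $b_j\le C''G_0r_+^j$, for some finite $G_0=G_0(h,h')$. An arbitrary $h$ and the configuration $0$ can both be compared with their coordinatewise maximum. Lemma \ref{lem:optimal} now gives $(1-\gap)^T\le r+\tau$, which is the required lower bound.
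\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cutoff}]
The order of the gap follows from \eqref{eq:n2} and the upper bound in Theorem \ref{thm:rate}(a). Put
\[
 k=K/\sqrt n,\qquad J=\log k,\qquad y_*=J^{2/3}.
\]
In Steps 1--3 we assume $K\le\delta_\eps n$, with $\delta_\eps>0$ sufficiently small.

\emph{Step 1: two recursions.} Let $\cW^t$ be a stationary chain. By Lemma \ref{lem:eq}(b), with probability $1-o(1)$ we have $|\cW^{jT}|_\infty\le y_*\sqrt n$ for all $j\le CJ$. Let $X$ be a coupled chain such that $X^0\ge\cW^0$ and $|X^0|_\infty\le K$ on this event. Set
\[
 \phi_j=\phi(X^{jT}),\qquad R_j=|X^{jT}|_\infty/\sqrt n+y_* .
\]
On the same event, $R_j\le3k$ and $\phi(|X^{jT}|)\le\phi_j+Cy_*$.

Condition on $X^{(j-1)T}$, and suppose that $R_{j-1}\le3k$. By \eqref{eq:warm} and Cauchy--Schwarz, an event concerning the path from time $jT$ onward has probability at most $Ce^{CR_{j-1}^2}$ times the square root of its stationary probability. Apply this to \eqref{eq:Xi} and Lemma \ref{lem:eq}(c), with $y$ a large constant multiple of $R_{j-1}$. Bound $M$ by Chebyshev's inequality. Outside an event of probability $C_{\eps,\delta}/y_*^2$, we obtain
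\[
 |\phi_{j+1}-r\phi_j|\le C\sqrt\eps R_{j-1},\qquad|X^{jT}-\overline{X^{jT}}|_\infty\le C\sqrt{\delta n}\,R_{j-1}.
\]
Fix $\delta$ with $C\sqrt\delta\le r_0/4$, and use \eqref{eq:bar}. Since $J/y_*^2\to0$, with probability $1-o(1)$ we have, for all $1\le j\le CJ$,
\begin{align}
 |\phi_{j+1}-r\phi_j|&\le C\sqrt\eps R_{j-1},\label{eq:rec1}\\
 R_j&\le(r_0/4)R_{j-1}+C_1(\phi_j+C_1y_*).\label{eq:rec2}
\end{align}
The constant $C_1$ does not depend on $\eps$.

\emph{Step 2: the upper bound.} Start $X$ with all heights equal to $K$. Let $m_j=C_2\max\{kr_+^j,y_*\}$, where $C_2\ge C_1$ is a large constant. If $\eps$ is small, induction in \eqref{eq:rec1} and \eqref{eq:rec2} gives
\[
 \phi_j\le m_j,\qquad R_j\le4C_1m_j .
\]
So $R_j\le Cy_*$ at $j=\lceil J/\log(1/r_+)\rceil$. The same argument with the signs reversed handles the chain started at $-K$. These two chains enclose every chain started in $\{|h|_\infty\le K\}$.

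From a state with $|h|_\infty\le Cy_*\sqrt n$, apply Theorem \ref{thm:rate}(b) with $\lceil y_*\rceil n^2$ in place of $T$. Its prefactor is at most $e^{Cy_*}$, so $O(y_*n^2)=o(Jn^2)$ further sweeps bring the distance to $o(1)$. Therefore $\tmix\le(1+O(\tau))J/(2\lambda)$.

\emph{Step 3: the lower bound.} Take $X^0_i=\cW^0_i+K\min\{i,N-i\}/N$. This shifts each increment by at most $K/N$. By \eqref{eq:chi}, the squared $L^2(\pi)$ norm of the density of $X^0$ is at most $e^{Ck^2}p(y)/p(0)$ for some $y$, where $p$ is the $\mu$-density of $\sum_i\eta_i$. By (L1) it is at most $Ce^{Ck^2}$. Hence \eqref{eq:rec1} also holds for $j=0$, with $R_{-1}=2k$.

With probability $1-o(1)$ we have $\phi_0\ge ck$ and $R_0\le2k$. Put $C_3=\max\{4C_1,2/c\}$. If $\eps$ is small, induction gives
\[
 \phi_j\ge r_-\phi_{j-1},\qquad R_j\le C_3\phi_j,
\]
for as long as $ckr_-^j\ge C_1y_*$. Indeed, \eqref{eq:rec1} and the earlier bounds on $R$ give the first inequality, and \eqref{eq:rec2} then gives the second.

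So $\phi_j\ge C_1y_*$ with probability $1-o(1)$ at some deterministic $j=(1-o(1))J/\log(1/r_-)$. Under $\pi$ this event has probability $o(1)$. Since $|X^0|_\infty\le K$ with probability $1-o(1)$, we get $\tmix\ge(1-O(\tau))J/(2\lambda)$.

\emph{Step 4: distant starting points.} Iterate \eqref{eq:lyap} with $\beta=\delta'\sqrt n$, for a small fixed $\delta'$. After $\lceil2K/(\delta'n)\rceil$ periods of length $T$, the mean of $w_\beta$ is at most $Ce^{C\beta^2}$. Thus, from any $|h|_\infty\le K$, the chain satisfies $|X^t|_\infty\le C\delta'n$ with probability $1-o(1)$ at a time
\begin{equation}\label{eq:far}
 t\le C(n^2+nK/\delta').
\end{equation}
If $\delta_\eps n\le K=o(n\log n)$, choose $C\delta'\le\delta_\eps$. Then \eqref{eq:far} is $o(n^2\log n)$ and $J\sim\frac12\log n$, so the bounds of Steps 2 and 3 persist. Lemma \ref{lem:lambda} and $\tau\to0$ prove (a). Combining (a) with \eqref{eq:far}, for a constant $\delta'$, proves the upper bound in (b).

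For the lower bound in (b), let $i_*$ be the last even edge. Obtain $X^0$ from $\cW^0$ by raising sites $1,\dots,i_*-1$ by $K/2$. This multiplies $g_1$ and $g_{i_*}$ by $e^{-K/2}$ and leaves the other $g_i$ unchanged. So the law of $X^0$ is at most $e^{\alpha_+K}\pi$.

For $f=\sum_ih_i$ we have
\[
 f(X^t)-f(X^0)=\sum_{m=1}^{2t}Q_mf(X^{(m)})-\sum_{m=1}^{2t}Q_mf(X^{(m-1)}).
\]
At stationarity each of these two sums consists of $nt$ independent variables distributed as the $q_i$. For the second sum this follows by time reversal. Bernstein's inequality gives
\[
 \PP_\pi\{|f(X^t)-f(X^0)|\ge nK/8\}\le4\exp\big(-c\min\{nK^2/t,\,nK\}\big).
\]
For $t\le c'nK$ with $c'$ small, this is at most $4e^{-2\alpha_+K}$. From our initial law, therefore, $f(X^t)\ge nK/5$ with probability $1-o(1)$. Under $\pi$ this event has probability $o(1)$.
\end{proof}

\section{A brief look at the case of equal shapes}

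Let $a_i=a$ for all $i$, and fix $x$ and $b$. Then $\theta=O(1/n)$ and $|h_i|=|\log u_i|+O(1)$. The constant in the cutoff time is given by the variational problem \eqref{eq:energy}. In the next statement $\pi$ denotes the number.

\begin{cor}\label{cor:equal}
Let $\mathcal E_\ell$ be the energy \eqref{eq:energy} of a block of length $\ell$ with all shapes equal to $a$. Along powers of two, $\mathcal E_\ell/\ell$ converges to a limit $c(a)\in[1/(2a),\psi'(2a)]$. For every $\epsilon\in(0,1)$,
\[
 \gap\sim\frac{2\pi^2c(a)}{\psi'(a)\,n^2},\qquad
 \tmix(n,\epsilon)\sim\frac{\psi'(a)}{4\pi^2c(a)}\,n^2\log n .
\]
\end{cor}

\begin{proof}
Here each $\mathcal Q_\ell$ is a point mass, so no subsequence is needed. The proof of Proposition \ref{prop:corr} shows that the limit exists and that we may take $c_B=\mathcal E_\ell/(\ell-1)$ on every block. The bounds on $c(a)$ are \eqref{eq:cbounds}. In \eqref{eq:eigen} we have $\sigma_i^2\to\psi'(a)$ uniformly, and $c_i=c_B$ outside a fraction $O(1/\ell)$ of the sites. The Rayleigh quotient therefore gives
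\[
 n^2\lambda=\big(1+O(1/\ell)+o(1)\big)\,\pi^2c_B/\psi'(a).
\]
Now apply Lemma \ref{lem:lambda} and Theorem \ref{thm:cutoff}(a).
\end{proof}

\end{document}
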